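# The Weyl algebra and Lie superalgebras of Riemannian type over an arbitrary commutative ring

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

0.1. Throughout, $R$ is a commutative ring with $1$, of any characteristic. Lie algebras and the modules on which they act are free of finite rank over $R$. A bilinear form is non-singular if it identifies a module with its dual. We say that $R$ has $2$-torsion if $2\tau=0$ for some $\tau\ne0$.

Over such a ring a Lie superalgebra $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ carries a squaring map $s:\mathfrak g_1\to\mathfrak g_0$, which stands for $\frac12[v,v]$ (see §1.1). Following Kostant [Kos2], we call $\mathfrak g$ of Riemannian type if it has an invariant form which is the orthogonal sum of a non-singular symmetric form on $\mathfrak g_0$ and a non-singular alternating form on $\mathfrak g_1$.

**Examples.**

[1] The superalgebra $\mathfrak{gl}(m|n)$ with the supertrace form, over any $R$.

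[2] Its subquotient $\mathfrak{psl}(m|n)$, over a field whose characteristic divides $m-n$. For the many exceptional Lie superalgebras of characteristics $2$ and $3$ see [Eld] and [BGL].

0.2. Let $\mathfrak g_0$ be a Lie algebra with a non-singular invariant symmetric form. Let $\mathfrak v$ be a module with a non-singular alternating form, and let $\nu:\mathfrak g_0\to\mathfrak{sp}(\mathfrak v)$ be a representation. Write $B$ for the orthogonal sum of the two forms. The pair $(\nu,B)$ is *of super Lie type* if these data extend to a Lie superalgebra structure on $\mathfrak g_0\oplus\mathfrak v$, with odd part $\mathfrak v$, for which $B$ is invariant.

For $R=\mathbb C$, Theorem 0.1 of [Kos2] says that this happens exactly when the Casimir element of $\mathfrak g_0$ maps to a constant in the Weyl algebra of $\mathfrak v$. We prove a constancy criterion over every ring, and we determine the rings over which Kostant's condition needs no change.

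Let $W$ be the algebra generated by $\mathfrak v$ with the relations $u*v-v*u=(u,v)$. Let $W_n$ be the span of the products of $n,n-2,n-4,\dots$ vectors. Then $W_0=R$ and $W_n/W_{n-2}=S^n(\mathfrak v)$. The class of an element of $W_n$ is called its symbol. We regard $S(\mathfrak v)$ as the algebra of polynomials in $v\in\mathfrak v$, a vector $u$ being the function $(u,v)$. It has a Poisson bracket with $\{u,u'\}=(u,u')$.

A *lift* of $\nu$ is a Lie algebra homomorphism
$$\nu_*:\mathfrak g_0\to S^2(\mathfrak v),\quad x\mapsto h_x,\qquad\text{with}\quad \{h_x,u\}=\nu(x)u. \tag{0.1}$$
If $\frac12\in R$ there is exactly one lift. Given a lift and dual bases $x_i,x^i$ of $\mathfrak g_0$, put
$$T=\sum_i h_{x^i}\otimes h_{x_i},\qquad C=\sum_i h_{x^i}h_{x_i}\in S^4(\mathfrak v). \tag{0.2}$$
Kostant's condition is $C=0$.

In general the Casimir element has to be divided by $2$. Call a tensor *negligible* if it is a sum of terms $\tau\,u^2\otimes u^2$ with $u\in\mathfrak v$ and $2\tau=0$. A *half Casimir operator* is an element
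$$K=\sum_j Y_j*Y_j'\in W_4,\qquad Y_j,Y_j'\in W_2, \tag{0.3}$$
such that $T-\sum_j(y_j\otimes y_j'+y_j'\otimes y_j)$ is negligible, where $y_j,y_j'$ are the symbols of $Y_j,Y_j'$. Our main theorem is proved as Theorem 2.3 and Proposition 2.5.

**Theorem 0.1.** *Let $R$ and $(\nu,B)$ be arbitrary.*

(1) *The pair $(\nu,B)$ is of super Lie type if and only if $\nu$ has a lift for which some half Casimir operator is a constant. The Lie superalgebra structures correspond bijectively to these lifts, through*
$$(x,s(v))=h_x(v). \tag{0.4}$$

(2) *A lift has this property if and only if it has a half Casimir operator in $\operatorname{Cent}W+W_2$. All of its half Casimir operators then lie there.*

(3) *If $R$ has no $2$-torsion, there is at most one lift, and the property is equivalent to $C=0$. Over every ring with $2$-torsion, the condition $C=0$ on a lift is neither necessary nor sufficient.*

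**Remark 0.2.** If $\frac12\in R$, the half Casimir operators form the coset $\frac12\nu_*(Cas)+W_2$, and (1) is Kostant's statement. In general the existence of a half is part of the conclusion. We do not assume that the form on $\mathfrak g_0$ comes from a quadratic form, or that $\nu$ lifts to a homomorphism into $W$.

One cannot require the factors in (0.3) to come from $\mathfrak g_0$. With that requirement (1) fails for $\mathfrak{psl}(3|1)$ in characteristic $2$ (Proposition 2.6).

0.3. The criterion extends in two directions, again over every ring. First, $\mathfrak g_0$ may be replaced by a Lie superalgebra, or a colour Lie algebra, $\mathfrak r$, and $\mathfrak v$ by a graded $\mathfrak r$-module $\mathfrak p$. Both carry non-singular invariant forms. To define the Clifford–Weyl algebra of $\mathfrak p$ we assume that the form on its even part comes from a quadratic form. This is automatic if $\frac12\in R$.

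**Theorem 0.3** (Theorem 3.1). *The extensions of the bracket to $\mathfrak r\oplus\mathfrak p$ which leave the form invariant correspond to the pairs, consisting of a lift and an invariant cubic element $\phi$, for which $K+\Phi*\Phi$ is a constant for some half Casimir operator $K$. Here $\Phi$ has symbol $\phi$.*

Second, the Casimir element may be replaced by a central element $z\in U(\mathfrak g_0)$ of any degree, and then no form on $\mathfrak g_0$ is needed. Suppose $\nu$ is induced by a homomorphism $\mathfrak g_0\to W_2$. The coproduct sends $z$ to an element of $U(\mathfrak g_0)\otimes W$, with components $z_j\in U(\mathfrak g_0)\otimes S^j(\mathfrak v)$.

**Theorem 0.4** (Theorem 4.1). *The relations $v^2=z_2(v)$ define an algebra with the Poincaré–Birkhoff–Witt property over $U(\mathfrak g_0)$ if and only if $z_4$ commutes with $W$. If $R$ has no $2$-torsion, this means $z_4=0$.*

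0.4. Kostant proved the criterion for complex Lie algebras, with a cubic term, in [Kos1], and for complex Lie superalgebras in [Kos2]. Kang and Chen [KC] combined the two. The most general earlier version known to us is Theorem 1 of Meyer [Mey], for colour Lie algebras over a field of characteristic different from $2$ and $3$. Theorem 3.1 contains all of these criteria. The extension to rings without $2$-torsion, including fields of characteristic $3$, only requires working with polynomials in place of multilinear forms. The new phenomena come from $2$-torsion.

Encoding a bracket by a cubic Hamiltonian goes back at least to [KS]. Invariant forms in characteristic $2$ are studied by double extensions in [BB]. The ordering of §2.1 is Chevalley's device for Clifford algebras, and the points of §3.1 are a variant of the "even rules" of [DM]. Superalgebras whose odd elements close on polynomials appear in [JR]. For their orthogonal counterparts and the associated Dirac operators see [EGG] and [FS].

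## 1. Lie superalgebras over a ring

1.1. A Lie superalgebra over $R$ consists of a Lie algebra $\mathfrak g_0$, a $\mathfrak g_0$-module $\mathfrak g_1$ and a quadratic map $s:\mathfrak g_1\to\mathfrak g_0$. The action is written $[x,v]=-[v,x]$, and one puts $[u,v]=s(u+v)-s(u)-s(v)$ for $u,v\in\mathfrak g_1$. The axioms are
$$[x,s(v)]=[[x,v],v], \tag{1.1}$$
$$[s(v),v]=0, \tag{1.2}$$
read as polynomial identities in the coordinates of $v$.

Linearizing (1.2) once gives
$$[s(v),u]=[v,[v,u]], \tag{1.3}$$
and linearizing again gives the Jacobi identity for three odd elements. So this is the usual definition if $\frac16\in R$, and the customary one over fields of characteristic $2$ or $3$. A form is invariant if $([a,b],c)=(a,[b,c])$.

1.2. Let $(\nu,B)$ be as in §0.2. Write $\partial_u$ for the derivative in the direction $u\in\mathfrak v$, so that $\{f,u\}=\partial_uf$. Define
$$\theta_u:S^2(\mathfrak v)\otimes S^2(\mathfrak v)\to S^3(\mathfrak v),\qquad \theta_u(f\otimes f')=f\,\{f',u\}. \tag{1.4}$$

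**Proposition 1.1.** *Formula (0.4) is a bijection between the Lie superalgebra structures which make $(\nu,B)$ of super Lie type and the lifts with $\theta_u(T)=0$ for all $u\in\mathfrak v$.*

**Proof.** By non-singularity, (0.4) matches quadratic maps $s$ with linear maps $x\mapsto h_x$. The only condition for invariance of $B$ which is not already assumed is $(x,[u,v])=([x,u],v)$. Its left side is $(\partial_uh_x)(v)$. So $B$ is invariant if and only if $\{h_x,u\}=\nu(x)u$.

Assume this. For any polynomial $f$ one then has
$$\{h_x,f\}(v)=-(\partial_{[x,v]}f)(v), \tag{1.5}$$
since both sides are derivations in $f$ and they agree on $\mathfrak v$. Hence
$$\{h_x,h_y\}(v)=-(y,[[x,v],v]),\qquad h_{[x,y]}(v)=-(y,[x,s(v)]).$$
So (1.1) holds if and only if $x\mapsto h_x$ is a homomorphism. Finally,
$$([s(v),v],u)=(s(v),[v,u])=\theta_u(T)(v),$$
which settles (1.2). QED

**Remark 1.2.** The bracket is always determined by $(\nu,B)$. By (1.3), so is $\nu\circ s$. Thus the structure is unique, over any ring, if $\nu$ is injective.

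## 2. The Weyl algebra and the constancy criterion

2.1. Fix a basis $e_a$ of $\mathfrak v$. Choose $\pi\in\operatorname{End}\mathfrak v$ with
$$(\pi u,v)+(u,\pi v)=(u,v).$$
For instance, let $(\pi e_a,e_b)$ be $(e_a,e_b)$ for $a<b$ and $0$ otherwise.

The operators $L_u=u-\partial_{\pi u}$ on $S(\mathfrak v)$ satisfy the relations of $W$. Applying an element of $W$ to $1$ gives a map $W\to S(\mathfrak v)$. It is bijective, because the ordered monomials in the $e_a$ span $W$ and their images have the corresponding commutative monomials as leading terms. We use it to identify $W$ with $S(\mathfrak v)$.

The operator $L_u+\partial_u$ commutes with every $L_v$ and sends $1$ to $u$. It is therefore right multiplication by $u$. Thus
$$u*w=uw-\partial_{\pi u}w,\qquad w*u-u*w=\partial_uw. \tag{2.1}$$
In particular, $w$ is central if and only if all $\partial_uw$ vanish. From (2.1) one also gets
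$$[u*u',w]=\{uu',w\}+\partial_{\pi u}\partial_{u'}w-\partial_{(1-\pi)u'}\partial_uw. \tag{2.2}$$

If $\frac12\in R$ one may take $\pi=\frac12$. Up to rescaling the form, this is the identification of [Kos2]. Then $S^2(\mathfrak v)$ is a Lie subalgebra of $W$ by (2.2), and
$$u^2*w+w*u^2=2u^2w+\tfrac12\partial_u^2w.$$
Hence $\nu_*(Cas)=\sum h_{x^i}*h_{x_i}$ lies in $C+R$. It is a constant exactly when $C=0$.

2.2. We return to arbitrary $R$.

**Lemma 2.1.** *If $K$ is a half Casimir operator with symbol $k\in S^4(\mathfrak v)$, then $\{k,u\}=\theta_u(T)$ for all $u$.*

**Proof.** One has $k=\sum y_jy_j'$ and $\theta_u(y\otimes y'+y'\otimes y)=\{yy',u\}$. Also $\theta_u$ kills negligible tensors, since $\{w^2,u\}=2(w,u)w$ for $w\in\mathfrak v$. QED

The next lemma produces halves. The term $\psi$ is included for use in §3.

**Lemma 2.2.** *Let $T\in S^2(\mathfrak v)\otimes S^2(\mathfrak v)$ be any symmetric tensor and let $\psi\in S^4(\mathfrak v)$. Assume that $\theta_u(T)+\{\psi,u\}=0$ for all $u$. Then there is a tensor $b=\sum y_j\otimes y_j'$, with transpose $b^t$, such that $T-b-b^t$ is negligible and $\psi+\sum y_jy_j'=0$.*

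**Proof.** Order the quadratic monomials $m$ in the $e_a$, and write $T=\sum T_{mm'}\,m\otimes m'$. Write
$$\psi+\sum_{m<m'}T_{mm'}\,mm'=\sum_m c_m m^2+\psi',$$
where no monomial of $\psi'$ is a square. Put $\tau_m=T_{mm}+2c_m$.

The $\partial_u$ run through all constant vector fields. So the hypothesis is the equation of one-forms
$$\sum_m\tau_m\,m\,dm+d\psi'=0. \tag{2.3}$$
Grade one-forms by multidegree, giving $de_a$ the same degree as $e_a$. The terms $m\,dm$ and the differentials of the monomials of $\psi'$ all have different multidegrees. Hence the terms of (2.3) vanish separately.

A quartic monomial which is not a square contains some variable to the first power. Therefore $\psi'=0$. If $m=e_ae_b$ with $a\neq b$, then $m\,dm=e_ae_b^2\,de_a+e_a^2e_b\,de_b$, so $\tau_m=0$. If $m=e_a^2$, then $m\,dm=2e_a^3\,de_a$, so $2\tau_m=0$.

Now put
$$b=\sum_{m<m'}T_{mm'}\,m\otimes m'-\sum_mc_m\,m\otimes m.$$
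Then $T-b-b^t=\sum\tau_m\,m\otimes m$ is negligible, and multiplication sends $b$ to $-\psi$. QED

**Theorem 2.3.** *For a lift $\nu_*$ the following are equivalent.*

(a) *Formula (0.4) defines a Lie superalgebra structure.*

(b) *Some half Casimir operator is a constant.*

(c) *Some half Casimir operator lies in $\operatorname{Cent}W+W_2$.*

*When they hold, every half Casimir operator lies in $\operatorname{Cent}W+W_2$. Every structure which makes $(\nu,B)$ of super Lie type comes from exactly one such lift. If $R$ has no $2$-torsion, there is at most one lift, and (a) is equivalent to $C=0$.*

**Proof.** By Proposition 1.1, (a) means that $\theta_u(T)=0$ for all $u$. That proposition also gives the bijection.

Assume (a), and apply Lemma 2.2 with $\psi=0$. The element $K_0=\sum y_j*y_j'$ has zero symbol in $S^4(\mathfrak v)$, so it lies in $W_2$. Add to the sum the term $(-K_0)*1$. This does not change the condition on the symbols, since $1\in W_2$ has symbol $0$. The resulting half Casimir operator is $0$, which proves (b).

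Clearly (b) implies (c). If $K$ is as in (c), then $\partial_uK\in\mathfrak v$ by (2.1). So its symbol $k$ satisfies $\partial_uk=0$, and (a) follows from Lemma 2.1.

Assume (a) again, and let $K$ be any half Casimir operator. By Lemma 2.1 and (2.1), its symbol $k$, viewed as an element of $W$, is central. Since $K-k\in W_2$, the operator $K$ lies in $\operatorname{Cent}W+W_2$.

Finally suppose that $R$ has no $2$-torsion. By Euler's identity, a homogeneous polynomial of degree $2$ or $4$ is then determined by its derivatives. In degree $2$ this gives uniqueness of the lift. In degree $4$ it gives the last assertion, because $\partial_uC=2\theta_u(T)$. QED

2.3. The constant half can often be chosen canonically. Let $\mathcal U$ be the enveloping algebra of the Lie algebra $W_2$, with $1\in W_2$ identified with the unit. Let $\mathcal U_2$ be the span of the products of two elements of $W_2$. By the Poincaré–Birkhoff–Witt theorem, $\mathcal U_2/W_2=S^2(S^2(\mathfrak v))$. So there is a linear map on $\mathcal U_2$, the Hessian, which sends the product of $Y$ and $Y'$ to $y\otimes y'+y'\otimes y$.

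**Proposition 2.4.** *Assume (a), and assume $C=0$. The latter is automatic if $R$ has no $2$-torsion, or if the form on $\mathfrak g_0$ is alternating. Then exactly one $z\in\mathcal U_2$ has Hessian $T$ and maps to $0$ in $W$. It commutes with every $Y\in W_2$ whose symbol lies in $\nu_*(\mathfrak g_0)$.*

**Proof.** The assertion about alternating forms follows from $C(v)=(s(v),s(v))$.

Take $\psi=0$ in Lemma 2.2. For $m=e_a^2$ one has $c_m=0$, and $T_{mm}$ is the coefficient of $e_a^4$ in $C$. So all $\tau_m$ vanish, and the proof of Theorem 2.3 gives $z$.

An element of $\mathcal U_2$ with zero Hessian has leading part $\sum r_m\,m\cdot m$ in $S^2(S^2(\mathfrak v))$. If it maps to $0$ in $W$, then $\sum r_mm^2=0$, so all $r_m$ vanish. The element then lies in $W_2$, and is therefore $0$. This proves uniqueness. The same argument applies to $[Y,z]$, whose Hessian is zero because $T$ is invariant. QED

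2.4. We now show that the changes made to Kostant's statement are needed.

**Proposition 2.5.** *Suppose that $R$ has $2$-torsion. Then there is a pair $(\nu,B)$ which has a lift with $C=0$ and is not of super Lie type. There is also a Lie superalgebra of Riemannian type with $C\neq0$.*

**Proof.** Let $\tau\ne0$ and $2\tau=0$. Let $\mathfrak v$ have the symplectic basis $p_1,q_1,p_2,q_2$. Let $\mathfrak g_0$ be abelian of rank $2$, acting through two Poisson commuting elements $h_1,h_2\in S^2(\mathfrak v)$.

First take the hyperbolic form, with $h_1=\tau p_1q_1$ and $h_2=p_2q_2$. Then $C=2h_1h_2=0$, but $\theta_u(T)=\partial_u(h_1h_2)$ is not always zero. Any other lift changes $h_1,h_2$ by combinations of squares of basis vectors. This does not affect the coefficient $\tau$ of $p_1q_1p_2q_2$ in $h_1h_2$. So no lift satisfies (a).

Next take the form with inverse Gram matrix $\begin{pmatrix}\tau&1\\1&0\end{pmatrix}$, with $h_1=p_1^2$ and $h_2=0$. Then $T=\tau\,p_1^2\otimes p_1^2$ is negligible, so (a) holds. But $C=\tau p_1^4\neq0$. QED

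**Proposition 2.6.** *Let $R$ be an algebraically closed field of characteristic $2$. Let $\mathfrak g_0=\mathfrak{sl}_3$, with the trace form, act on $\mathfrak v=R^3\oplus(R^3)^*$. This pair is of super Lie type, in exactly one way. But no half Casimir operator with all $y_j,y_j'\in\nu_*(\mathfrak g_0)$ is a constant.*

**Proof.** For $v=(a,\alpha)$ put $n(v)=\alpha(a)$ and $h_x(v)=\alpha(xa)$. This is a lift, and (0.4) gives $s(v)=a\otimes\alpha+n(v)I$. This matrix kills $a$ and $\alpha$, so (1.2) holds. The resulting superalgebra is $\mathfrak{psl}(3|1)$, and the structure is unique by Remark 1.2.

Suppose $y_j=h_{w_j}$ and $y_j'=h_{w_j'}$ with $w_j,w_j'\in\mathfrak g_0$. No $h_x$ involves the square of a coordinate, so the negligible term is zero. Since $\nu_*$ is injective, the quadratic form $q(y)=\sum(w_j,y)(w_j',y)$ polarizes to the trace form. The symbol of $K$ is $q(s(v))$.

The second coefficient $c_2$ of the characteristic polynomial also polarizes to the trace form on $\mathfrak{sl}_3$. Hence $q(y)=c_2(y)+(x,y)^2$ for some $x\in\mathfrak{sl}_3$. The eigenvalues of $s(v)$ are $0,n,n$, so
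$$q(s(v))=n^2+h_x^2=\alpha\big((I+x)a\big)^2.$$
This is not zero, because $I+x$ has trace $1$. QED

In this example the missing term is $(n+h_x)*(n+h_x)$. Its Hessian is zero, and $n$ does not come from $\mathfrak g_0$.

## 3. General pairs and the cubic term

3.1. Let $\Gamma$ be an abelian group with a parity homomorphism $a\mapsto\bar a\in\mathbb Z_2$. Let $\epsilon:\Gamma\times\Gamma\to R^\times$ be a bicharacter with $\epsilon(a,b)\epsilon(b,a)=1$ and $\epsilon(a,a)=(-1)^{\bar a}$. Superalgebras are the case $\Gamma=\mathbb Z_2$.

Give $\Gamma\times\mathbb Z_2$ the commutation factor $\epsilon(a,b)(-1)^{ij}$ and the parity $\bar a+i$. Let $\Lambda$ be the free graded commutative algebra with infinitely many generators in each degree, the odd generators having square zero. We place $\Gamma$-graded modules in the degrees $(a,0)$, and extend multilinear maps over $\Lambda$ by the sign rule. A *point* of $M$ is an element of $M\otimes\Lambda$ of degree $(0,1)$. Multilinear identities can be tested on points.

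Let $\mathfrak g$ have an $\epsilon$-skew bracket of degree $0$, with $[x,x]=0$ for even homogeneous $x$. For odd $a$, let $s:\mathfrak g_a\to\mathfrak g_{2a}$ be a quadratic map which polarizes to the bracket. For a point $\xi=\sum e_a\lambda_a$, written in a homogeneous basis, put
$$s(\xi)=\sum_{a<b}[e_a\lambda_a,e_b\lambda_b]-\sum_{e_a\text{ odd}}s(e_a)\lambda_a^2.$$
Then $s(\xi+\eta)=s(\xi)+[\xi,\eta]+s(\eta)$. Every $\mathfrak g$-valued quadratic polynomial of degree $0$ arises in this way from unique such data.

We call $\mathfrak g$ a colour Lie algebra if
$$[s(\xi),\xi]=0. \tag{3.1}$$
The coefficients of (3.1) are the Jacobi identity and the identities $[s(v),y]=[v,[v,y]]$ and $[s(v),v]=0$ for odd $v$. So this agrees with §1.1, and with the usual definition when $\frac16\in R$.

Forms are taken to be non-singular, $\epsilon$-symmetric and of degree $0$, with $(v,v)=0$ for odd homogeneous $v$. Invariance means that $([\xi,\eta],\zeta)$ is symmetric in the three points.

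3.2. Let $\mathfrak r$ be a colour Lie algebra with an invariant form. Let $\nu$ be a representation of $\mathfrak r$, with $\nu(s(y))=\nu(y)^2$ for odd homogeneous $y$, which preserves a form on a graded module $\mathfrak p$. Assume that on each even $\mathfrak p_a$ the form is the polarization of a quadratic form $q$, with $q=0$ if $2a\neq0$.

Now let $W$ be generated by $\mathfrak p$ with the relations
$$u*v+\epsilon(u,v)\,v*u=(u,v),\qquad u*u=q(u)\quad(u\text{ even and homogeneous}).$$
In $W$ we give $\mathfrak p_a$ the degree $(a,1)$. Define $W_n$ as before. Then $P=\bigoplus W_n/W_{n-2}$ is the free graded commutative algebra on $\mathfrak p$, in the same sense as $\Lambda$. This follows as in §2.1, using contraction by the triangular form with entries $(e_a,e_b)$ for $a<b$ and diagonal entries $q(e_a)$ for even $e_a$.

The graded commutator induces a Poisson bracket on $P$. We identify $P$ with the polynomials in a point $\xi$ of $\mathfrak p$, by $u\mapsto(u,\xi)$. Let $df$ be the part of $f(\xi+\eta)$ which is linear in $\eta$. The Leibniz rule gives
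$$df=(F(\xi),\eta)\quad\Longrightarrow\quad\{f,u\}=(F(\xi),u). \tag{3.2}$$

A lift is a map $x\mapsto h_x\in P^2$ which preserves degrees and brackets and satisfies $\{h_x,u\}=\nu(x)u$. Define $T$ by (0.2), with $(x_i,x^j)=\delta_{ij}$, and define $\theta_u$ by (1.4).

The negligible tensors are now spanned by two kinds of terms, with $u,v$ homogeneous:

- $\tau\,u^2\otimes u^2$, with $u$ odd and $2\tau=0$;
- $uv\otimes uv$, with $u$ and $v$ even.

Half Casimir operators are the sums (0.3) of degree $0$ satisfying the same condition as before, with transposes taken by the sign rule.

**Theorem 3.1.** *Consider the colour Lie algebra structures on $\mathfrak r\oplus\mathfrak p$ which extend $\mathfrak r$ and $\nu$ and leave the orthogonal sum of the forms invariant. They correspond bijectively to the pairs $(\nu_*,\phi)$ such that:*

(a) *$\nu_*$ is a lift, and $\phi\in P^3$ has $\Gamma$-degree $0$ and satisfies $\{h_x,\phi\}=0$ for all $x\in\mathfrak r$;*

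(b) *$K+\Phi*\Phi$ is a constant for some half Casimir operator $K$.*

*Here $\Phi\in W_3$ is any element of $\Gamma$-degree $0$ with symbol $\phi$. On points of $\mathfrak p$, the components of $s=s_{\mathfrak r}+s_{\mathfrak p}$ are given by*
$$(x,s_{\mathfrak r}(\xi))=-h_x(\xi),\qquad (s_{\mathfrak p}(\xi),\eta)=d\phi. \tag{3.3}$$

**Proof.** Start with any quadratic polynomial $s$ of degree $0$ on the points of $\mathfrak p$, and define $h_x$ by (3.3).

We first examine invariance of the form. It already holds if at least two arguments lie in $\mathfrak r$. For one argument in $\mathfrak r$ it says $dh_x=-([x,\xi],\eta)$. By (3.2) this is equivalent to
$$\{h_x,u\}=-([x,\xi],u)=([x,u],\xi), \tag{3.4}$$
that is, to $\{h_x,u\}=\nu(x)u$.

For three arguments in $\mathfrak p$, invariance says that the one-form $(s_{\mathfrak p}(\xi),\eta)$ is closed. Split this form by multidegree. A nonzero term $\lambda_a^2\,d\lambda_a$ would require $e_a$ to be odd, and then it could not have $\Gamma$-degree $0$. So each component has degree one in some coordinate. Euler's identity in that coordinate shows that a closed component has a unique primitive. Thus invariance here means that $(s_{\mathfrak p}(\xi),\eta)=d\phi$ for a unique $\phi$ of $\Gamma$-degree $0$.

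Assume from now on that the form is invariant. Expand (3.1) at $\zeta+\xi$, where $\zeta$ is a point of $\mathfrak r$. The terms of degrees $0$ and $1$ in $\xi$ vanish, because $\mathfrak r$ is a colour Lie algebra and $\nu$ is a representation.

The term of degree $2$ vanishes if and only if $[x,s(\xi)]=[[x,\xi],\xi]$ for all $x$. It suffices to test this on $x\in\mathfrak r\otimes\Lambda$ of degree $0$, and for such $x$ formula (1.5) holds. Pairing with $y\in\mathfrak r$ gives $\{h_x,h_y\}=h_{[x,y]}$, as in Proposition 1.1. Pairing with a point of $\mathfrak p$ gives $d\{h_x,\phi\}=0$.

The term of degree $3$ is $[s(\xi),\xi]$. By (3.2), the derivation $D=\{\phi,\cdot\}$ satisfies $D\xi=s_{\mathfrak p}(\xi)$. Hence $Ds(\xi)=[s_{\mathfrak p}(\xi),\xi]$. Pairing this with $x\in\mathfrak r$ and with $u\in\mathfrak p$ gives
$$(x,[s_{\mathfrak p}(\xi),\xi])=-\{\phi,h_x\},\qquad (u,[s_{\mathfrak p}(\xi),\xi])=\{\phi,\{\phi,u\}\}.$$
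The element $[s_{\mathfrak r}(\xi),\xi]$ has no component in $\mathfrak r$. Since $s_{\mathfrak r}=-\sum h_{x^i}x_i$, formula (3.4) gives $(u,[s_{\mathfrak r}(\xi),\xi])=\theta_u(T)$. So (3.1) is equivalent to (a) together with
$$\theta_u(T)+\{\phi,\{\phi,u\}\}=0\qquad\text{for all }u\in\mathfrak p. \tag{3.5}$$

It remains to compare (3.5) with (b). The element $\phi$ is odd in $P$, so $\phi^2=0$ and $\Phi*\Phi\in W_4$. Let $\psi\in P^4$ be its symbol. From $[\Phi*\Phi,u]=[\Phi,[\Phi,u]]$ we get $\{\psi,u\}=\{\phi,\{\phi,u\}\}$.

Lemma 2.1 still holds. Indeed $\theta_w(uv\otimes uv)=0$ for even $u,v$, because $u^2=v^2=0$ in $P$. So (b) implies (3.5).

For the converse we follow Lemma 2.2. The off-diagonal part of $T$ is treated as before. The diagonal terms $T_{mm}\,m\otimes m$, with $m=e_ae_b$, are of three kinds.

- If $e_a$ and $e_b$ are even, the term is negligible and may be discarded.
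- If they have opposite parities, then $T_{mm}$ is a multiple of $(y,y)$, where $y$ is the coefficient of $m$ in $s_{\mathfrak r}$. This $y$ is odd, so $T_{mm}=0$.
- If both are odd, then $d(m^2)=2m\,dm$, and the coefficients of $m\,dm$ differ from those in Lemma 2.2 only by units.

Only monomials of the third kind have nonzero squares. So the proof of Lemma 2.2 applies, with the sums involving $c_m$ and $\tau_m$ restricted to them. It yields a half Casimir operator $K_0$ with $Y=K_0+\Phi*\Phi\in W_2$. Adding the term $(-Y)*1$ to $K_0$ gives (b). QED

**Remark 3.2.** One has $d(s(\xi),s(\xi))=2([s(\xi),\xi],\eta)$. So if $R$ has no $2$-torsion, (3.5) is equivalent to $(s(\xi),s(\xi))=0$. Over a field of characteristic different from $2$ and $3$, this is the condition in Theorem 1 of [Mey]. Over $\mathbb C$ it is the vanishing of the quartic part of the invariant in [Kos1] and [KC].

## 4. Central elements of higher degree

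4.1. We return to $\mathfrak g_0$, $\mathfrak v$ and the identification $W=S(\mathfrak v)$ of §2.1. No form on $\mathfrak g_0$ is assumed. Let $\hat\nu:\mathfrak g_0\to W_2$ be a Lie algebra homomorphism with $[\hat\nu(x),u]=\nu(x)u$. One exists if $\frac12\in R$. In general a lift provides one on a central extension of $\mathfrak g_0$.

Let $U=U(\mathfrak g_0)$, with coproduct $\Delta$. For $z\in U$ write
$$\delta(z)=(1\otimes\hat\nu)\Delta z=z_0+z_2+z_4+\cdots,\qquad z_j\in U\otimes S^j(\mathfrak v).$$
Put $s(v)=z_2(v)\in U$. Let $A_z$ be the algebra generated by $U$ and $\mathfrak v$ with the relations
$$xv-vx=\nu(x)v,\qquad v^2=s(v).$$
We say that $A_z$ has the PBW property if the products $e_{a_1}\cdots e_{a_r}$, with $a_1<\dots<a_r$, form a basis of $A_z$ as a right $U$-module.

**Theorem 4.1.** *Let $z$ be central in $U$. Then $A_z$ has the PBW property if and only if $z_4$ commutes with $1\otimes W$. If $R$ has no $2$-torsion, this is equivalent to $z_4=0$.*

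**Proof.** We first recall that the PBW property is equivalent to the identities (1.1) and (1.2), read in $T(\mathfrak v)\rtimes U$ (compare Theorem 2.4 of [EGG]). They are necessary, because they hold in $A_z$ and their terms lie in $U$ and $\mathfrak vU$.

For sufficiency apply the diamond lemma [Ber], with a basis $x_i$ of $\mathfrak g_0$. Order words by their number of letters from $\mathfrak v$, then by length, then lexicographically with $x_i>e_a$. The relations rewrite $x_jx_i$ for $j>i$, $x_ie_a$, and $e_be_a$ for $b\ge a$. Overlaps with at most one letter from $\mathfrak v$ resolve because $\mathfrak v$ is a $\mathfrak g_0$-module. Those with two and three such letters give the coefficients of (1.1) and (1.2), respectively.

Let $\mathcal O=\operatorname{Hom}_R(U,R)$. It is a commutative algebra under convolution, and it acts on $U$ by $f\cdot h=(1\otimes f)\Delta h$. The representation $\nu$ of $U$ is an element $g\in\mathcal O\otimes\operatorname{End}\mathfrak v$, and $g$ is symplectic. For $h\in U$ one has $hv=(gv)\cdot h$ in $\mathfrak v\otimes U$. So (1.2) says that $((g-1)v)\cdot s(v)=0$. Since $(gu,(g-1)v)=-((g-1)u,v)$, this is equivalent to
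$$((g-1)u)\,z_2=0\quad\text{in }U\otimes S^3(\mathfrak v),\ \text{for all }u\in\mathfrak v. \tag{4.1}$$

The same commutation rule in $W$ gives $\delta(z)*u=(gu)*\delta(z)$, with $\mathcal O$ acting on the factor $U$. Expanding by (2.1) and taking the terms of degree $3$, we obtain
$$\partial_{Gu}\,z_4=((g-1)u)\,z_2,\qquad G=1+\pi(g-1). \tag{4.2}$$
Now $g-1$ vanishes at $1\in U$. So the geometric series for $G^{-1}$ is finite on each element of $U$, and $G$ is invertible over $\mathcal O$. Hence (1.2) holds if and only if $\partial_uz_4=0$ for all $u$. By (2.1), this says that $z_4$ commutes with $1\otimes W$.

In that case (1.1) also holds. Indeed $\delta(z)$ commutes with $x\otimes1+1\otimes\hat\nu(x)$. By (2.2), the part of degree $2$ of this commutator is $[x,z_2]+\{h_x,z_2\}$ plus second derivatives of $z_4$, where $h_x$ is the symbol of $\hat\nu(x)$. The second derivatives vanish, and (1.5) turns what remains into (1.1).

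The last assertion follows from Euler's identity. QED

4.2. Suppose that $\frac12\in R$ and $\pi=\frac12$, and take $z=\frac12Cas$. Then $s$ is given by (0.4) and $z_4=1\otimes\frac12C$. So Theorem 4.1 also contains Kostant's criterion.

Central elements of every degree occur, over every ring. Let $\mathfrak g_0=\mathfrak{gl}_n$. Let $W$ have the standard generators $t_i,D_i$, with $[D_i,t_j]=\delta_{ij}$, and put $\hat\nu(E_{ij})=t_i*D_j$. Let $z$ be the Capelli element, that is, the column determinant of the matrix $M_{ij}=E_{ij}+(n-j)\delta_{ij}$.

Adjoin Grassmann variables $\gamma_i$, as in the usual proof of Capelli's identity, and put $t=\sum\gamma_it_i$. Then
$$\gamma_1\cdots\gamma_n\,\delta(z)=\prod_{j=1}^n\Big(\sum_i\gamma_iM_{ij}+t*D_j\Big).$$
Move every $t$ to the left. Since $t*t=0$, each surviving term contains at most one $t$, and as many factors $D_j$ as factors $t$. Thus $\delta(z)\in U\otimes W_2$ and $z_4=0$. So $A_z$ has the PBW property, and its odd generators close on polynomials of degree $n-1$, as in the algebras considered in [JR].
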